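\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,url}
\usepackage{cite,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\alg}[1]{\mathbf{#1}}
\DeclareMathOperator{\pEq}{\mathsf{pEq}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[NP-intermediate equation solvability problems]{Finite groups and nilpotent algebras with NP-intermediate equation solvability problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Since the work of Goldmann and Russell it has been open whether the equation solvability problem over every finite group is in P or NP-complete. We show that the answer is negative, assuming only the exponential time hypothesis (ETH). We construct metabelian groups, and $2$-nilpotent algebras with a Mal'cev term, over which equations can unconditionally be solved in quasipolynomial time, but not in polynomial time unless ETH fails. Earlier candidates for intermediate complexity depend in addition on unproven circuit lower bounds. Under the randomized ETH our examples fall into infinitely many classes of polynomial-time equivalence.
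\end{abstract}

\maketitle

\section{Introduction}

Deciding whether an equation has a solution in a fixed finite algebra is a problem in NP. Much of the work on it has been guided by the hope for a dichotomy between P and NP-completeness. For systems of equations such a dichotomy follows from the theorem of Bulatov and Zhuk~\cite{Bulatov,Zhuk}. For single equations it holds over finite rings~\cite{BL,Horvath}. Goldmann and Russell~\cite{GR} proved that the problem is in P over nilpotent groups and NP-complete over non-solvable groups, and left the remaining groups open. Kompatscher~\cite{K18} and, independently, Idziak and Krzaczkowski~\cite{IK} extended the tractable case to supernilpotent algebras with a Mal'cev term. The proof in~\cite{K18} follows Horv\'ath~\cite{Horvath} and rests on an interpolation lemma: a solvable equation has a solution with a bounded number of non-zero entries. The same paper points to the dichotomy question for groups, and to nilpotent algebras that are not supernilpotent, as the open cases.

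Superpolynomial lower bounds under the exponential time hypothesis (ETH) have since been found in both cases. They hold for certain nilpotent algebras~\cite{IKK20}, for all solvable groups of Fitting length at least three~\cite{Weiss,IKKW1}, and for some metabelian groups, such as the dihedral group $D_{15}$ of order $30$~\cite{IKK22,IKKW2}. These bounds are compatible with a dichotomy, because the problems in question might all be NP-complete. Quasipolynomial algorithms for solvable groups~\cite{BMMTT} and nilpotent algebras~\cite{IKK20,K22} are known only under conjectured lower bounds on the size of programs or modular circuits for the AND function. Such conjectures go back to~\cite{BST} and remain open. Already for $D_{15}$ this approach calls for a polynomial lower bound on the degree of OR modulo $15$, where the known bound is logarithmic~\cite{TB}. To our knowledge, no finite group or algebra with Mal'cev term was known to have an NP-intermediate equation solvability problem under ETH alone.

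We give such examples. For every $k\geq 1$ we construct a group $\alg G_k$, a semidirect product of a cyclic group with an elementary abelian $2$-group, and a $2$-nilpotent algebra $\alg A_k$ of finite type with a Mal'cev term. In Section~\ref{section:upper} we prove, without any hypothesis, that a solvable equation of length $\ell$ over them has a solution with $O(\log^{1+1/k}\ell)$ non-zero entries. Solvability can be decided deterministically in time $\exp(O(\log^{2+1/k}\ell))$, and with randomness in time $\exp(O(\log^{1+1/k}\ell))$. In Section~\ref{section:lower} we show that time $\exp(O(\log^{1+1/(16k)}\ell))$ does not suffice unless ETH fails. Hence, under ETH, the dichotomy fails both for groups and for nilpotent algebras. Under the randomized ETH infinitely many different complexities occur (Theorem~\ref{theorem:main}).

The hardness of $D_{15}$ comes from counting the same bits modulo powers of $3$ and of $5$, as in the construction of Barrington, Beigel and Rudich~\cite{BBR}. This is also what makes upper bounds difficult. In our examples any two primes see independent linear combinations of the variables, and this allows us to treat one prime at a time by a rank argument. The combinations are, however, not jointly independent. We exploit this for the lower bound by repeating the counting argument along a tree of bounded depth.

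The next two subsections fix our conventions and introduce the examples.

\subsection{Equation solvability and the exponential time hypothesis}

A \emph{polynomial} over an algebra $\alg A$ is a term in which elements of $A$ may occur as constants. Its \emph{length} is its number of symbols. The input of $\pEq(\alg A)$ is a pair of polynomials $f,g$, and the question is whether $f(\bar y)=g(\bar y)$ for some tuple $\bar y$ over $A$. All our algebras have group operations, whose neutral element we denote by $0$. So we only consider equations $f(\bar y)=0$, and we write $\ell\geq 2$ for an upper bound on the length of $f$. Constants in $O$-notation may depend on the algebra.

ETH states that there is a $c>0$ such that no deterministic algorithm decides 3-SAT on $n$ variables in time $O(2^{cn})$. The \emph{randomized ETH} states the same for randomized algorithms with bounded error. We use them in the following form, which is a consequence of the sparsification lemma.

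\begin{theorem}[\cite{IPZ}] \label{theorem:eth}
Under ETH, no deterministic algorithm decides the satisfiability of 3-CNF formulas with $m$ clauses in time $2^{o(m)}$. Under the randomized ETH, no randomized algorithm does. \hfill $\square$
\end{theorem}

\subsection{Groups and nilpotent algebras from labelled graphs} \label{sect:algebras}

A \emph{labelled graph} is a finite graph $\Gamma=(V,E)$ without loops or parallel edges, together with an odd prime $p_e$ for every edge $e$. Let $N=\bigoplus_{e\in E}\Z_{p_e}$, and let $1_e$ be the standard generator of the summand $\Z_{p_e}$. The group $\Z_2^V$ acts on $N$ by
$$(x\cdot a)_e=(-1)^{x_u+x_v}a_e \qquad\text{for } e=uv.$$

\begin{definition}
The group $\alg G(\Gamma)$ is the semidirect product $N\rtimes\Z_2^V$, with multiplication
$$(a,x)(a',x')=(a+x\cdot a',\,x+x').$$
The algebra $\alg A(\Gamma)$ is the abelian group $N\times\Z_2^V$, expanded by one unary operation $\chi_e(a,x)=(x\cdot 1_e,0)$ for every $e\in E$.
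\end{definition}

The group $\alg G(\Gamma)$ is metabelian, and $N$ is cyclic if the labels are distinct. The algebra $\alg A(\Gamma)$ has the Mal'cev term $y_1-y_2+y_3$. The operations $\chi_e$ take their values in $N$ and only depend on the coset of $N$. So the congruence given by $N$ is central and has an abelian quotient, and $\alg A(\Gamma)$ is nilpotent of degree at most $2$.

An assignment $y_i=(a_i,x_i)$ to $n$ variables determines vectors
$$x^v=(x_{1,v},\ldots,x_{n,v})\in\Z_2^n \quad (v\in V),\qquad\qquad x^e=x^u+x^v \quad (e=uv\in E).$$
By a \emph{character} we mean a function $z\mapsto(-1)^{\gamma\cdot z}$ from $\Z_2^n$ to $\Z_{p_e}$, where $\gamma\in\Z_2^n$. Polynomials have the following familiar form.

\begin{lemma} \label{lemma:normalform}
Let $f(y_1,\ldots,y_n)$ be a polynomial of length at most $\ell$ over $\alg G(\Gamma)$ or $\alg A(\Gamma)$.
\begin{enumerate}
\item There are $\lambda\in\Z_2^n$ and $c\in\Z_2^V$ such that, for every $v\in V$, the $v$-coordinate of $f$ is $\lambda\cdot x^v+c_v$.
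\item For every $e\in E$, the $e$-coordinate of $f$ is $\varphi_{e,0}(x^e)+\sum_{i=1}^n a_{i,e}\,\varphi_{e,i}(x^e)$, where $\varphi_{e,0},\ldots,\varphi_{e,n}$ lie in the span of one set of at most $\ell+1$ characters.
\end{enumerate}
Over $\alg A(\Gamma)$ this also holds if $f$ is given by a circuit with at most $\ell$ gates.
\end{lemma}

\begin{proof}
Item (1) is the form of a polynomial over the quotient $\Z_2^V$. Over $\alg G(\Gamma)$, write $f$ as a product of at most $\ell$ constants, variables and inverses of variables. Each prefix of this product acts on $\Z_{p_e}$ as plus or minus a character of $x^e$. Since $(a,x)^{-1}=(-x\cdot a,x)$, each factor contributes to the $e$-coordinate one character of $x^e$, multiplied by a constant or by $\pm a_{i,e}$. Over $\alg A(\Gamma)$, induction on the gates shows that the $e$-coordinate is a linear combination of $1$, the $a_{i,e}$, and one character of $x^e$ for each gate $\chi_e$.
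\end{proof}

\section{Equation solvability in quasipolynomial time} \label{section:upper}

In this section we show that a solvable equation over $\alg G(\Gamma)$ or $\alg A(\Gamma)$ has many solutions. The main ingredient is Lemma~\ref{lemma:counting}, a statement on matrices of low rank over possibly different fields. Its bound improves if $\Gamma$ is made of long paths, in the following sense.

\begin{definition}
Let $k\geq 1$. A graph $(V,E)$ is \emph{$k$-thin} if it can be built from $(V,\emptyset)$ by steps of two kinds:
\begin{itemize}
\item add an edge, one of whose ends is isolated so far;
\item add a path with $2k-1$ edges, whose inner vertices are isolated so far and whose two ends are not adjacent so far.
\end{itemize}
\end{definition}

Every graph is $1$-thin, and forests can be built by steps of the first kind alone.

For the next three lemmas we fix a graph $(V,E)$, a finite non-empty set $X$ and an integer $s\geq 2$. For every $e\in E$ let $M_e$ be a symmetric $X\times X$ matrix over some field, of rank at most $s$ and with no zero on the diagonal. We say that $z,z'\in X$ are \emph{$e$-adjacent} if $M_e(z,z')\neq 0$.

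We first pass to a large subset of $X$ on which all these relations expand. The argument is modelled on the proof of the Erd\H{o}s--Hajnal theorem~\cite{EH}, with rank in place of the independence number, as in~\cite{Haemers}. The step from a sparse submatrix to a zero submatrix is an observation of Gavinsky and Lovett~\cite{GL}.

\begin{lemma} \label{lemma:expansion}
For every real $C\geq 2$ there is a set $X_0\subseteq X$ with $|X_0|\geq s^{-C|E|}|X|$ and the following property. For non-empty $Y\subseteq X_0$ and $e\in E$, let $\mu(Y)=|Y|/|X_0|$ and
$$\partial_eY=\{z\in X_0 : z \text{ is $e$-adjacent to at least } |Y|/(2s) \text{ elements of } Y\}.$$
Then
\begin{enumerate}
\item $\mu(\partial_eY)\geq(\mu(Y)/2)^{1/C}$;
\item if $\mu(Y)\geq 2^{1-C}$, then $\mu(\partial_eY)\geq 1-2^{-C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For non-empty $Y\subseteq X$ let $r_e(Y)$ be the rank of the $Y\times Y$ submatrix of $M_e$. Then $1\leq r_e(Y)\leq s$. Choose a non-empty $X_0\subseteq X$ that maximizes
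$$\Phi(Y)=|Y|\prod_{e\in E}r_e(Y)^{-C}.$$
Then $|X_0|\geq\Phi(X_0)\geq\Phi(X)\geq s^{-C|E|}|X|$. For non-empty $Y\subseteq X_0$ we have $\Phi(Y)\leq\Phi(X_0)$, and no rank on $Y$ exceeds the corresponding rank on $X_0$. Hence
\begin{equation} \label{eq:rank}
r_e(Y)\geq\mu(Y)^{1/C}\,r_e(X_0)\qquad\text{for all } e\in E.
\end{equation}

Now fix $Y$ and $e$, and let $Z=X_0\setminus\partial_eY$. If $Z$ is empty there is nothing to prove. Otherwise choose at most $s$ columns of the $Y\times Z$ submatrix of $M_e$ that span all its columns. Each of them has fewer than $|Y|/(2s)$ non-zero entries. So they all vanish on a set $Y'\subseteq Y$ with $|Y'|\geq|Y|/2$, and then $M_e$ vanishes on $Y'\times Z$. As the diagonal has no zero, $Y'$ and $Z$ are disjoint. The submatrix on $Y'\cup Z$ is thus block diagonal, and $r_e(Y')+r_e(Z)\leq r_e(X_0)$. By~(\ref{eq:rank}),
$$(\mu(Y)/2)^{1/C}+\mu(Z)^{1/C}\leq 1.$$
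Item (1) follows since $\mu(Z)\leq\mu(Z)^{1/C}$. In (2) the first summand is at least $1/2$, so $\mu(Z)\leq 2^{-C}$.
\end{proof}

If $0<\eta\leq 1/2$, then $\eta/2\geq\eta^C$. So (1) gives in particular
\begin{equation} \label{eq:stay}
\mu(Y)\geq\eta \quad\Longrightarrow\quad \mu(\partial_eY)\geq\eta.
\end{equation}
Next we show that any two sets which are not too small are joined by many paths.

\begin{lemma} \label{lemma:paths}
Let $C$ and $X_0$ be as in Lemma~\ref{lemma:expansion}, let $e_1,\ldots,e_{2k-1}\in E$, and suppose that $2^{-(C-2)^k}\leq\eta\leq 1/2$. Let $Y,Z\subseteq X_0$ with $\mu(Y),\mu(Z)\geq\eta$. Then at least a fraction $(\eta/2s)^{2k}$ of the tuples $(z_0,\ldots,z_{2k-1})\in X_0^{2k}$ satisfy $z_0\in Y$, $z_{2k-1}\in Z$, and $M_{e_i}(z_{i-1},z_i)\neq 0$ for all $i$.
\end{lemma}

\begin{proof}
We expand from both ends. Let $Y_0=Y$ and $Y_i=\partial_{e_i}Y_{i-1}$ for $1\leq i\leq k$. Let $Z_{2k-1}=Z$ and $Z_{i-1}=\partial_{e_i}Z_i$ for $k<i\leq 2k-1$. By~(\ref{eq:stay}) all these sets have measure at least $\eta$.

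Put $\Delta_i=\log_2(1/\mu(Y_i))$. Then $\Delta_0\leq(C-2)^k$, and $\Delta_i\leq(\Delta_{i-1}+1)/C$ by Lemma~\ref{lemma:expansion}(1). By induction $\Delta_i\leq(C-2)^k/C^i+1$, so $\Delta_{k-1}\leq C-1$. Thus $\mu(Y_{k-1})\geq 2^{1-C}$, and in the same way $\mu(Z_k)\geq 2^{1-C}$. By Lemma~\ref{lemma:expansion}(2),
$$\mu(Y_k\cap Z_k)\geq\mu(Z_k)-2^{-C}\geq\mu(Z_k)/2\geq\eta/2.$$
Choose $z_k\in Y_k\cap Z_k$. Then choose $z_{k-1}\in Y_{k-1},\ldots,z_0\in Y_0$ in turn, and likewise $z_{k+1}\in Z_{k+1},\ldots,z_{2k-1}\in Z_{2k-1}$, each with the required adjacency. By the definition of $\partial_e$ there are at least $\eta|X_0|/(2s)$ choices in each of these $2k-1$ steps.
\end{proof}

\begin{lemma} \label{lemma:counting}
Let $\delta$ be the fraction of tuples $(z_v)_{v\in V}\in X^V$ such that $M_e(z_u,z_v)\neq 0$ for every edge $e=uv$. If $(V,E)$ is $k$-thin, then $\delta\geq\exp(-O(\log^{1+1/k}s))$. If $(V,E)$ is a forest, then $\delta\geq s^{-O(1)}$. The constants only depend on $k$ and the graph.
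\end{lemma}

\begin{proof}
Let $\emptyset=E_0\subset E_1\subset\cdots\subset E_r=E$ be the stages in which the graph is built, so $r\leq|E|$. Put
$$D=(2k+2)^{|E|}\log_2(4s),\qquad C=D^{1/k}+2,$$
and take $X_0$ from Lemma~\ref{lemma:expansion}. Let $t_i$ be the fraction of tuples in $X_0^V$ that satisfy the conditions for all edges in $E_i$. We prove by induction that
\begin{equation} \label{eq:induction}
\frac{t_i}{4s}\geq(4s)^{-(2k+2)^i}.
\end{equation}
This holds for $t_0=1$. For the step from $i-1$ to $i$ let $\eta=t_{i-1}/2$. By the induction hypothesis, $2^{-D}\leq\eta\leq 1/2$.

Suppose first that the step adds a path with ends $u$ and $v$. Choose $z_w\in X_0$ at random for all vertices $w$ outside the path. In $E_{i-1}$ the inner vertices of the path are isolated, and $u$ and $v$ are not adjacent. Hence the pairs $(z_u,z_v)$ for which all conditions of $E_{i-1}$ hold form a product $Y\times Z$, possibly empty. The expected value of $\mu(Y)\mu(Z)$ is $2\eta$. So with probability at least $\eta$ we have $\mu(Y)\mu(Z)\geq\eta$, and Lemma~\ref{lemma:paths} applies. Therefore $t_i\geq\eta\,(\eta/2s)^{2k}$.

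Suppose next that the step adds an edge $e=uv$, where $v$ is isolated in $E_{i-1}$. Choose $z_w$ at random for $w\neq u,v$, and let $Y$ be the set of values of $z_u$ for which all conditions of $E_{i-1}$ hold. With probability at least $\eta$ we have $\mu(Y)\geq\eta$. Choosing $z_v\in\partial_eY$ and then an $e$-adjacent $z_u\in Y$, we obtain $t_i\geq\eta^3/(2s)$ from~(\ref{eq:stay}).

In both cases $t_i\geq(\eta/2s)^{2k+1}=(t_{i-1}/4s)^{2k+1}$. Hence $t_i/4s\geq(t_{i-1}/4s)^{2k+2}$, which proves~(\ref{eq:induction}). We conclude that
$$\delta\geq t_r\,(|X_0|/|X|)^{|V|}\geq 2^{-D}s^{-C|E||V|}.$$
As $D=O(\log s)$ and $C=O(\log^{1/k}s)$, the first claim follows. For a forest Lemma~\ref{lemma:paths} is not needed, so the same proof works with $k=1$ and $C=2$.
\end{proof}

The product $Y\times Z$ in this proof is where we need that $\Gamma$ has no parallel edges. Two parallel edges with labels $3$ and $5$ would give the group $D_{15}\times\Z_2$.

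We can now prove a counterpart of the interpolation lemma of~\cite{K18} for our algebras.

\begin{lemma} \label{lemma:interpolation}
Let $\Gamma$ be a $k$-thin labelled graph, and let $f(y_1,\ldots,y_n)=0$ be a solvable equation of length at most $\ell$ over $\alg G(\Gamma)$ or $\alg A(\Gamma)$. Then
\begin{enumerate}
\item at least a fraction $\exp(-O(\log^{1+1/k}\ell))$ of all assignments are solutions;
\item some solution has $O(\log^{1+1/k}\ell)$ non-zero entries.
\end{enumerate}
If $\Gamma$ is a forest, the bounds improve to $\ell^{-O(1)}$ and $O(\log\ell)$.
\end{lemma}

\begin{proof}
Fix a solution $y_i=(a_i,x_i)$, and use the notation of Lemma~\ref{lemma:normalform}. Let $X=\{z\in\Z_2^n:\lambda\cdot z=0\}$. For $e\in E$ put $\psi_e=\varphi_{e,0}+\sum_i a_{i,e}\varphi_{e,i}$ and
$$M_e(z,z')=1-\psi_e(x^e+z+z')^{p_e-1}\in\Z_{p_e}\qquad(z,z'\in X).$$
This matrix is symmetric, and its diagonal entries are $1$ because $\psi_e(x^e)=0$. The function $\psi_e^{p_e-1}$ is a combination of at most $(\ell+1)^{p_e-1}$ characters, and a character evaluated at $x^e+z+z'$ is a matrix of rank one. So all $M_e$ have rank at most some $s=\ell^{O(1)}$.

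Let $(z_v)\in X^V$ satisfy $M_e(z_u,z_v)\neq 0$ for all edges $e=uv$. If we replace each $x^v$ by $x^v+z_v$ and keep the $a_i$, we obtain another solution. With $\delta$ as in Lemma~\ref{lemma:counting}, at least a fraction $2^{-|V|}\delta$ of all choices of the $\Z_2^V$-components therefore extend to a solution. For such a choice, the $e$-coordinate of $f$ is an affine function of $a_{1,e},\ldots,a_{n,e}$ that has a zero. It thus vanishes on at least a fraction $1/p_e$ of its arguments. Different edges involve different unknowns. So at least a fraction $\delta/K$ of all assignments are solutions, where $K=2^{|V|}|N|$ is the size of the algebra. This proves (1).

For (2), take a solution with the least number $d$ of non-zero entries, and replace the other variables by the constant $0$. The new equation is solvable and has the same length, and none of its solutions has an entry $0$. The bound above gives $(1-1/K)^d\geq\delta'/K$, where $\delta'$ again satisfies the estimates of Lemma~\ref{lemma:counting}. Hence $d\leq K\ln(K/\delta')$.
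\end{proof}

This yields the algorithms.

\begin{theorem} \label{theorem:upper}
Let $\Gamma$ be a $k$-thin labelled graph. Then $\pEq(\alg G(\Gamma))$ and $\pEq(\alg A(\Gamma))$ can be decided deterministically in time $\exp(O(\log^{2+1/k}\ell))$, and by a randomized algorithm with one-sided error in time $\exp(O(\log^{1+1/k}\ell))$. In particular, both problems can be decided in quasipolynomial time for every labelled graph.
\end{theorem}

\begin{proof}
The deterministic algorithm evaluates $f$ on all assignments with at most $d$ non-zero entries, where $d$ is the bound of Lemma~\ref{lemma:interpolation}(2). There are $\ell^{O(d)}$ of them. The randomized algorithm evaluates $f$ on $\lceil 2/\varepsilon\rceil$ random assignments, where $\varepsilon$ is the bound of Lemma~\ref{lemma:interpolation}(1). It misses an existing solution with probability at most $e^{-2}$.
\end{proof}

We remark that the input was only used through Lemma~\ref{lemma:normalform}. So for $\alg A(\Gamma)$ the theorem also holds for the circuit satisfiability problem of~\cite{IK}, and hence for every extension of $\alg A(\Gamma)$ by finitely many polynomials.

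\section{Groups and nilpotent algebras with intermediate equation solvability problems} \label{section:lower}

In this section we reduce 3-SAT to our problems in subexponential time. Every edge $e$ will check the clauses by looking at $x^e$. The edges see different vectors, so they need not agree on which checks fail, nor on how many. We can only ensure that each failure is noticed by edges with two different labels. The following lemma shows that this is enough. Its case $h=2$ is the construction of~\cite{BBR}.

\begin{lemma} \label{lemma:tree}
Fix $h\geq 2$ and primes $p_1,\ldots,p_h$. For $t\geq 2$ and $m=t^{h-1}$ one can compute, in time $m^{O(t^{h-3/2})}$, polynomials $P_i\in\Z_{p_i}[b_1,\ldots,b_m]$ of degree $O(t^{h-3/2})$, for $1\leq i\leq h$, with the following property. Let $b^1,\ldots,b^h\in\{0,1\}^m$ be such that
\begin{equation} \label{eq:seen}
\text{for each $j$, the set } \{p_i : b^i_j=1\} \text{ is empty or has at least two elements.}
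\end{equation}
Then $P_i(b^i)=1$ for all $i$ if and only if $b^1=\cdots=b^h=0$.
\end{lemma}

\begin{proof}
Let $q_i$ be the least power of $p_i$ that exceeds $\sqrt t$, so $q_i\leq p_i\sqrt t$. Let $\sigma_r$ be the elementary symmetric polynomial of degree $r$ in $t$ variables, and put
$$Q_i=\prod_{r\geq 0,\ p_i^r<q_i}\bigl(1-\sigma_{p_i^r}^{\,p_i-1}\bigr).$$
This polynomial has degree less than $q_i$. On a $0$-$1$ vector with $c$ ones, $\sigma_{p_i^r}$ takes the value $\binom{c}{p_i^r}$. By Lucas' theorem this is, modulo $p_i$, the $r$-th digit of $c$ in base $p_i$. So $Q_i$ takes the value $1$ if $q_i$ divides $c$, and $0$ otherwise.

Identify $1,\ldots,m$ with the leaves of a complete $t$-ary tree, whose leaves have height $0$ and whose root has height $h-1$. For a node $\nu$ let $O_\nu=1-\prod_j(1-b_j)$, where $j$ runs over the leaves below $\nu$. This is the disjunction of these bits. Define
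$$P_i=\prod_{\nu}Q_i(O_{\nu_1},\ldots,O_{\nu_t}),$$
where $\nu$ runs over the nodes of positive height and $\nu_1,\ldots,\nu_t$ are the children of $\nu$. There are $t^{h-1-a}$ nodes of height $a$, and each contributes degree at most $q_it^{a-1}$. So $P_i$ has degree at most $(h-1)q_it^{h-2}=O(t^{h-3/2})$. All polynomials that occur while expanding $P_i$ obey the same degree bound, which gives the running time.

Clearly $P_i(0)=1$. Conversely, assume that $P_i(b^i)=1$ for all $i$, and let
$$S(\nu)=\{i : O_\nu(b^i)=1\}.$$
The set $S(\nu)$ of an inner node is the union of the sets of its children. So by~(\ref{eq:seen}), every non-empty $S(\nu)$ contains indices $i,i'$ with $p_i\neq p_{i'}$.

We claim that every inner node $\nu$ with $S(\nu)\neq\emptyset$ has a child $\nu'$ with $\emptyset\neq S(\nu')\subsetneq S(\nu)$. Otherwise some number $c$ of its children, $1\leq c\leq t$, have the set $S(\nu)$, and all others have the empty set. Take $i,i'\in S(\nu)$ with $p_i\neq p_{i'}$. The factors of $P_i(b^i)$ and $P_{i'}(b^{i'})$ at $\nu$ are non-zero, so both $q_i$ and $q_{i'}$ divide $c$. This is impossible, since $q_iq_{i'}>t$.

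If some $b^i$ were non-zero, the claim would give a path from the root to a leaf along which $S(\nu)$ is non-empty and decreases strictly $h-1$ times. At the leaf it has at least two elements. At the root it would then have at least $h+1$ elements, a contradiction.
\end{proof}

A \emph{subdivision of $K_4$} consists of four vertices $v_1,\ldots,v_4$ and six internally disjoint paths that join them in pairs. We call these paths \emph{branches}, and call two branches \emph{opposite} if they have no common end.

\begin{theorem} \label{theorem:reduction}
Let $\Gamma$ be a labelled graph that contains a subdivision of $K_4$ with $h$ edges such that
\begin{itemize}
\item two distinct edges of it have the same label only if they lie on opposite branches, and
\item two of its branches are single edges with different labels.
\end{itemize}
Then a 3-CNF formula with $m$ clauses can be transformed, in time $\exp(O(m^{1-1/(2h-2)}\log m))$, into an equation over $\alg G(\Gamma)$ that is solvable if and only if the formula is satisfiable. The same holds for $\alg A(\Gamma)$.
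\end{theorem}

\begin{proof}
Let $F$ be the edge set of the subdivision. Fix two branches that are single edges with different labels, and call them the \emph{reading edges}. By repeating clauses we may assume that $m=t^{h-1}$ with $t\geq 2$; this changes $m$ by a bounded factor. Let $\xi_1,\ldots,\xi_r$ be the variables that occur in the formula, so $r\leq 3m$.

Our equation has $n=4r$ variables. We split the vectors $x^v$ and $x^e$ of Section~\ref{sect:algebras} into blocks $x^v(i),x^e(i)\in\Z_2^4$, one for each $\xi_i$. Let $w_1,\ldots,w_4$ be the standard basis of $\Z_2^4$. An edge $e\in F$ on the branch from $v_a$ to $v_b$ \emph{objects to $\xi_i$} if $x^e(i)\notin\{0,w_a+w_b\}$. Otherwise $x^e(i)=\epsilon(w_a+w_b)$ for a unique $\epsilon\in\{0,1\}$, and we say that $e$ \emph{reads} the value $\epsilon$ for $\xi_i$.

\medskip
\noindent\emph{Claim.} Either two edges with different labels object to $\xi_i$, or no edge objects to $\xi_i$ and both reading edges read the same value for it.

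\medskip
Suppose that the first alternative fails. Then there are two opposite branches that contain all objecting edges, at most one each. On each of the other four branches, say from $v_a$ to $v_b$, summing $x^e(i)$ over its edges gives
$$x^{v_a}(i)+x^{v_b}(i)=\epsilon_{ab}(w_a+w_b)\qquad\text{for some }\epsilon_{ab}\in\Z_2.$$
These four branches form a cycle through $v_1,\ldots,v_4$, so the four left-hand sides add up to $0$. Comparing the coefficients of $w_a$, we see that the two branches of the cycle that meet in $v_a$ have the same coefficient. So all four $\epsilon_{ab}$ have a common value $\epsilon$, and $x^{v_a}(i)+\epsilon w_a$ does not depend on $a$. Thus $x^{v_a}(i)+x^{v_b}(i)=\epsilon(w_a+w_b)$ holds for all six branches. If an edge $e$ on the branch from $v_a$ to $v_b$ objected, then $x^e(i)$ would be the sum of this vector and the blocks of the other edges of that branch. All of these lie in $\{0,w_a+w_b\}$, a contradiction. So no edge objects, and both reading edges read $\epsilon$. This proves the claim.

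\medskip
For $e\in F$ and a clause $j$, let $b^e_j=1$ in the following two cases, and $b^e_j=0$ otherwise:
\begin{itemize}
\item $e$ objects to a variable of clause $j$;
\item $e$ is a reading edge, objects to no variable of clause $j$, and reads values that falsify it.
\end{itemize}
By the claim, the vectors $b^e$, $e\in F$, satisfy~(\ref{eq:seen}) for every assignment. If they are all zero, the values read by a reading edge satisfy the formula. Conversely, let $\epsilon_1,\ldots,\epsilon_r$ satisfy the formula. Put $x^{v_a}(i)=\epsilon_iw_a$, and give all inner vertices of a branch the vector of one fixed end of it. Then no edge objects, the reading edges read $\epsilon_1,\ldots,\epsilon_r$, and all $b^e$ are zero.

Let $P_e$, $e\in F$, be the polynomials of Lemma~\ref{lemma:tree}. We have shown that the formula is satisfiable if and only if some assignment satisfies $P_e(b^e)=1$ for all $e\in F$.

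It remains to write this as one equation. Each $b^e_j$ depends on at most $12$ bits of $x^e$, so $P_e(b^e)$ is a polynomial over $\Z_{p_e}$ of degree $O(t^{h-3/2})$ in these bits. Since $p_e$ is odd, a bit $z$ equals $(1-(-1)^z)/2$. So we can compute an expansion
$$P_e(b^e)=\sum_\gamma c_{e,\gamma}(-1)^{\gamma\cdot x^e}$$
in which every $\gamma\in\Z_2^n$ has weight $O(t^{h-3/2})$. Let $y_\gamma$ be the product (over $\alg G(\Gamma)$) or the sum (over $\alg A(\Gamma)$) of the variables $y_i$ with $\gamma_i=1$. Regarding $N$ as a subset of the algebra, consider the equations
\begin{equation} \label{eq:equation}
\prod_{e\in F}\prod_\gamma y_\gamma\,(c_{e,\gamma}1_e)\,y_\gamma^{-1}=\sum_{e\in F}1_e
\qquad\text{and}\qquad
\sum_{e\in F}\sum_\gamma c_{e,\gamma}\,\chi_e(y_\gamma)=\sum_{e\in F}1_e
\end{equation}
over $\alg G(\Gamma)$ and $\alg A(\Gamma)$, respectively. In both, the left-hand side evaluates to $\sum_{e\in F}P_e(b^e)1_e$. So both hold if and only if $P_e(b^e)=1$ for all $e\in F$. They can be written down in time $m^{O(t^{h-3/2})}$, and $t^{h-3/2}=m^{1-1/(2h-2)}$.
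\end{proof}

For $k\geq 1$ let $\Gamma_k$ be the subdivision of $K_4$ in which the branches $v_1v_2$ and $v_3v_4$ are single edges and the other four have $2k-1$ edges each. Label its $8k-2$ edges by distinct odd primes. Let $\alg G_k=\alg G(\Gamma_k)$ and $\alg A_k=\alg A(\Gamma_k)$. We arrive at our main result.

\begin{theorem} \label{theorem:main}
Let $\alg B_k$ be the metabelian group $\alg G_k$ or the $2$-nilpotent algebra $\alg A_k$.
\begin{enumerate}
\item $\pEq(\alg B_k)$ can be decided in deterministic time $\exp(O(\log^{2+1/k}\ell))$ and in randomized time $\exp(O(\log^{1+1/k}\ell))$.
\item Under ETH, $\pEq(\alg B_k)$ cannot be decided in deterministic time $\exp(O(\log^{1+1/(16k)}\ell))$. Under the randomized ETH the same holds for randomized time.
\item Under ETH, $\pEq(\alg B_k)$ is neither in P nor NP-complete.
\item Under the randomized ETH, $\pEq(\alg B_k)$ has no polynomial-time Turing reduction to $\pEq(\alg B_{k'})$ if $k'\geq 16k$. In particular, the problems $\pEq(\alg B_{16^i})$, $i\geq 0$, are pairwise inequivalent.
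\end{enumerate}
\end{theorem}

\begin{proof}
The graph $\Gamma_k$ is $k$-thin: first add the edges $v_1v_2$ and $v_3v_4$, then the other four branches. So (1) follows from Theorem~\ref{theorem:upper}.

For (2) we apply Theorem~\ref{theorem:reduction} with $h=8k-2$. Together with an algorithm of running time $\exp(O(\log^c\ell))$, $c\geq 1$, it decides 3-SAT in time
$$\exp\bigl(O\bigl(m^{c(1-1/(16k-6))}\log^c m\bigr)\bigr).$$
This is $2^{o(m)}$ whenever $c<1+1/(16k-7)$, and in particular for $c=1+1/(16k)$. Now use Theorem~\ref{theorem:eth}.

For (3), the problem is not in P by (2). If it were NP-hard, even under Turing reductions, then (1) would give a quasipolynomial algorithm for 3-SAT, contrary to ETH.

For (4), compose such a reduction with the randomized algorithm for $\pEq(\alg B_{k'})$, repeating each call often enough to keep the total error small. This decides $\pEq(\alg B_k)$ in randomized time $\exp(O(\log^{1+1/k'}\ell))$, contrary to (2).
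\end{proof}

We remark that Theorems~\ref{theorem:upper} and~\ref{theorem:reduction} also apply to $K_4$ with its three pairs of opposite edges labelled $3$, $5$ and $7$. So under ETH already a group $\Z_{105}^2\rtimes\Z_2^4$ has an NP-intermediate equation solvability problem.

Lemma~\ref{lemma:tree} also shows, without any hypothesis, that the exponent in Lemma~\ref{lemma:interpolation} has to exceed $1$ as soon as there is a cycle with distinct labels.

\begin{corollary} \label{corollary:forest}
Let $\Gamma$ be a labelled graph with distinct labels, and let $\alg B$ be $\alg G(\Gamma)$ or $\alg A(\Gamma)$. Then $\Gamma$ is a forest if and only if every solvable equation of length $\ell$ over $\alg B$ has a solution with $O(\log\ell)$ non-zero entries.
\end{corollary}

\begin{proof}
For forests this is Lemma~\ref{lemma:interpolation}. Otherwise let $F$ be the edge set of a cycle of length $h$, let $v$ be one of its vertices, and let $n=t^{h-1}$. For $e\in F$ let $b^e=x^e+(1,\ldots,1)$ if $v\in e$, and $b^e=x^e$ if not. Then $\sum_{e\in F}b^e=0$ in $\Z_2^n$, so~(\ref{eq:seen}) holds. Form the equation~(\ref{eq:equation}) for these vectors. Its length satisfies $\log\ell=O(n^{1-1/(2h-2)}\log n)=o(n)$, and its solutions are the assignments with $b^e=0$ for all $e\in F$. Such an assignment is given by $x^v=(1,\ldots,1)$ and $x^u=0$ for $u\neq v$. In every solution we have $x^e=(1,\ldots,1)$ for the two edges of $F$ at $v$, so all $n$ entries are non-zero.
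\end{proof}

In particular, the bound in Lemma~\ref{lemma:counting} cannot be made polynomial even for a triangle. A related phenomenon occurs in Hajebi's recent counterexample to the multicolour Erd\H{o}s--Hajnal conjecture for the rainbow triangle~\cite{Hajebi}.

Theorem~\ref{theorem:main} rules out a dichotomy, but it does not determine which groups have a tractable equation solvability problem. We end with two small cases that our methods leave open. In the first, Theorem~\ref{theorem:upper} applies but Theorem~\ref{theorem:reduction} does not. In the second, ETH excludes a polynomial algorithm~\cite{IKK22}, but Lemma~\ref{lemma:counting} does not apply.

\begin{question}
\leavevmode
\begin{itemize}
\item Let $\Gamma$ be a triangle with labels $3,5,7$. Is $\pEq(\alg G(\Gamma))$ in P?
\item Can $\pEq(D_{15})$ be decided in quasipolynomial time?
\end{itemize}
\end{question}

\end{document}
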